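\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the High-Dimensional Asymptotics for Boosting and Minimum-$\ell_1$-Norm Interpolated Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

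\begin{abstract}
This paper gives a short proof of the theorem of Liang and Sur on the almost sure limit of the max-$\ell_1$-margin for separable Gaussian data, together with their formula for the test error of the min-$\ell_1$-norm interpolant. The proof rests on one deterministic soft-thresholding inequality, valid on any probability space. On the limiting space, it shows that the non-linear system describing the limit has at most one solution. On the $p$ coordinates of the finite problem, it bounds Gordon's auxiliary objective from below, over the whole $\ell_1$ ball, by a convex function of two variables. The margin and the test error are both read off from this function. No finite-sample optimality conditions are analyzed, and the only probabilistic tools are the convex Gaussian min-max theorem and the law of large numbers.
\end{abstract}

\section{Introduction}

AdaBoost \cite{FS} often keeps improving after it has fit the training data, and much of the theory built to explain this concerns margins \cite{SFBL,Breiman}. On separable data $(x_i,y_i)\in\R^p\times\{\pm1\}$, $i\le n$, boosting with small steps approaches the largest margin in the $\ell_1$ geometry \cite{RZH,ZY,Telgarsky}. Its long-run behavior is thus tied to the \emph{max-$\ell_1$-margin} and the \emph{min-$\ell_1$-norm interpolant},
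\begin{equation}\label{eq:objects}
\kappa_{n,\ell_1}=\max_{\|\theta\|_1\le1}\ \min_{i\le n}\ y_ix_i^\top\theta,
\qquad
\hat\theta_{n,\ell_1}\in\argmin\big\{\|\theta\|_1:\ y_ix_i^\top\theta\ge1\text{ for all }i\le n\big\}.
\end{equation}

\medskip\noindent\textbf{Precise asymptotics.}
For Gaussian features and $p/n\to\psi$, Liang and Sur \cite{LS} found the limits of $\sqrt p\,\kappa_{n,\ell_1}$ and of the test error of $\hat\theta_{n,\ell_1}$. Both are expressed through a system of three equations. Their analysis builds on the $\ell_2$ theory of Montanari, Ruan, Sohn and Yan \cite{MRSY}, and starts by passing to Gordon's auxiliary problem.

\medskip\noindent\textbf{The obstacle in $\ell_1$ geometry.}
At the natural scale the feasible set is $\{\|\theta\|_1\le\sqrt p\}$, whose Euclidean radius diverges. The route taken in \cite{LS} is to write the optimality conditions of the auxiliary problem as a random system of equations. That system is shown to converge uniformly over an unbounded region, using a deviation bound for derivatives of an empirical function. Stability of the limiting system then gives convergence of the solutions. The test error needs a further argument, which is outlined there by reference to \cite{MRSY}.

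\medskip\noindent\textbf{This paper.}
We never solve the auxiliary problem. Instead we take the soft-thresholded vector predicted by the limit and use it twice: as a feasible point, and as a certificate against all other points. This has three consequences.
\begin{enumerate}
\item[(i).] The certificate reduces the whole $\ell_1$ ball to a convex function of two variables that grows linearly away from its only zero. All errors are $o(1)$ times a linear function, so the radius of the ball plays no role. The random system, the derivative bounds and the stability argument are not needed.
\item[(ii).] The same bound locates every classifier with nearly maximal margin. The test error therefore comes with the margin.
\item[(iii).] The same inequality proves uniqueness for the limiting system. Existence takes one convex minimization, with no case analysis or additional thresholds on $\psi$.
\end{enumerate}
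We prove Theorems 3.1 and 3.2 of \cite{LS} in full, including the fact that their limits are well defined, under weaker hypotheses. No result of \cite{LS} or \cite{MRSY} is used.

\medskip\noindent\textbf{Organization.}
Section \ref{sec:setup} fixes the model, Section \ref{sec:main} states the results, and Section \ref{sec:lit} records the sources of the ideas. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} concludes. The Appendix states the comparison theorem and proves the supporting results.

\section{Formal Setup and Preliminaries}\label{sec:setup}

Let $p=p(n)$ satisfy $p/n\to\psi\in(0,\infty)$. For each $n$, the pairs $(x_i,y_i)$ are i.i.d.\ with
\[
x_i\sim\cN(0,\Sigma),\qquad \Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_p),\qquad \Prob(y_i=+1\mid x_i)=f(\theta_\star^\top x_i),
\]
where $f:\R\to[0,1]$ is continuous, and $\Sigma$ and $\theta_\star$ depend on $n$. The data sets for different $n$ may be coupled arbitrarily. We write $\Err_n(\theta)=\Prob(y\,x^\top\theta<0)$ for the error on a fresh pair $(x,y)$.

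\begin{assumption}\label{a1}
There is a constant $L$ such that $1/L\le\lambda_j\le L$ for all $j$ and $n$.
\end{assumption}

\begin{assumption}\label{a2}
Let $\rho_n=(\theta_\star^\top\Sigma\theta_\star)^{1/2}$ and $\bar w=\sqrt p\,\Sigma^{1/2}\theta_\star/\rho_n$. Then $\rho_n\to\rho\in(0,\infty)$, and the empirical distribution of $(\lambda_j,\bar w_j)_{j\le p}$ converges in Wasserstein-$2$ distance to a law $\mu$.
\end{assumption}

These are Assumptions 1 and 2 of \cite{LS}. We do not need their Assumption 3, nor monotonicity of $f$. Throughout, $(\Lambda,W,G)\sim\cQ:=\mu\otimes\cN(0,1)$. Assumption \ref{a2} gives $\E W^2=1$.

\medskip\noindent\textbf{Linear separability.}
Let $\varphi$ be the standard normal density. If $Z_1\sim\cN(0,1)$ and $Y\in\{\pm1\}$ has $\Prob(Y=1\mid Z_1)=f(\rho Z_1)$, then $V=YZ_1$ has density
\[
q_\rho(t)=\varphi(t)\,[f(\rho t)+1-f(-\rho t)].
\]
This density is continuous, at most $2\varphi$, and positive near $0$. Let $Z\sim\cN(0,1)$ be independent of $V$. For $c=(c_1,c_2)\in\R^2$, set
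\[
R_c=\kappa-c_1V-c_2Z,\qquad F_\kappa(c)=\big(\E\,(R_c)_+^2\big)^{1/2},\qquad \psi^\star=\min_{t\in\R}F_0(t,1)^2 .
\]
As in \cite{LS}, we work in the separable regime $\psi>\psi^\star$. We use $|c|$ and $a\cdot c$ for the Euclidean norm and inner product of $\R^2$. The following facts are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:F}
The function $(\kappa,c)\mapsto F_\kappa(c)$ is convex and positively homogeneous. For $\kappa\ge0$:
\begin{enumerate}
\item[(a)] $F_\kappa(c)$ is $1$-Lipschitz and strictly increasing in $\kappa$, and $F_\kappa(c)\ge\delta(\kappa+|c|)$ for a constant $\delta>0$.
\item[(b)] If $(\kappa,c)\ne0$, then $F_\kappa$ is $C^1$ near $c$, $\Prob(R_c>0)>0$, and $\partial_2F_\kappa(c)=c_2\,\Prob(R_c>0)/F_\kappa(c)$.
\item[(c)] If $\kappa>0$ and $c'\ne c$, then $F_\kappa(c')>F_\kappa(c)+\nabla F_\kappa(c)\cdot(c'-c)$.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

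\subsection{Max-$\ell_1$-margin and min-$\ell_1$-norm interpolant}

For $\kappa\ge0$ and a solution $(c,s)$ of the system \eqref{eq:system} below, define
\begin{equation}\label{eq:T}
T(\psi,\kappa)=\psi^{-1/2}\big[F_\kappa(c)-c\cdot\nabla F_\kappa(c)\big]-s,
\qquad
\kappa_\star=\inf\{\kappa\ge0:\ T(\psi,\kappa)=0\}.
\end{equation}
Let $(c^\star,s^\star)$ be the solution at $\kappa=\kappa_\star$. Proposition \ref{prop:system} shows that these objects are well defined.

\begin{theorem}[Liang and Sur]\label{thm:margin}
Under Assumptions \ref{a1}--\ref{a2}, if $\psi>\psi^\star$, then $\sqrt p\,\kappa_{n,\ell_1}\to\kappa_\star$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:error}
Under the same hypotheses, almost surely, every sequence $\theta_n\ne0$ whose normalized margin $\sqrt p\,\min_iy_ix_i^\top\theta_n/\|\theta_n\|_1$ tends to $\kappa_\star$ satisfies
\[
\Err_n(\theta_n)\longrightarrow\Prob(c_1^\star V+c_2^\star Z<0).
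\]
In particular, this holds for every choice of the interpolants $\hat\theta_{n,\ell_1}$.
\end{theorem}

The last sentence is Theorem 3.2 of \cite{LS}. The general form also covers boosting iterates that have reached a $1-o(1)$ fraction of the maximum margin.

\subsection{The non-linear system of equations}

Let $\prox_s(t)=\sign(t)(|t|-s)_+$. For constants $b\in\R$ and $\tau,s>0$, put
\begin{equation}\label{eq:U}
U=-\tau^{-1}\Lambda^{-1/2}\prox_s\!\big(\Lambda^{1/2}(G+bW)\big).
\end{equation}

\begin{definition}\label{def:system}
Given $\kappa\ge0$ and $(c_1,c_2,s)\in\R\times\R_{>0}\times\R_{>0}$, set
\[
a=\psi^{-1/2}\nabla F_\kappa(c),\qquad \tau=a_2/c_2,\qquad b=a_1-\tau c_1 .
\]
Here $\tau>0$ by Lemma \ref{lem:F}(b). With $U$ as in \eqref{eq:U}, the system is
\begin{equation}\label{eq:system}
\E[WU]=c_1,\qquad \E[U^2]=c_1^2+c_2^2,\qquad \E|\Lambda^{-1/2}U|=1 .
\end{equation}
\end{definition}

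Substituting \eqref{eq:U} gives exactly the three equations of \cite[Definition 1]{LS}.

\begin{proposition}\label{prop:system}
Let $\psi>\psi^\star$. For every $\kappa>0$, the system \eqref{eq:system} has exactly one solution. The function $T(\psi,\cdot)$ is continuous and strictly increasing on $(0,\infty)$, and has a zero there. At $\kappa=0$, any solution has $T<0$.
\end{proposition}

The proof is in Appendix \ref{app:system}.

\begin{remark}
In \cite{LS}, $T$ is defined only for $\psi>\max\{\psi^\star,\psi_+(\kappa),\psi_-(\kappa)\}$. Each $\psi_\pm(\kappa)$ is either $0$ or $(\partial_2F_\kappa(\pm\zeta,0))^2-\omega^2(\partial_1F_\kappa(\pm\zeta,0))^2$, for certain constants $\zeta,\omega>0$. (The squares are written $\partial_i^2F_\kappa$ there; see their Appendix A.4.) Lemma \ref{lem:F}(b) gives $\partial_2F_\kappa(\pm\zeta,0)=0$, so $\psi_\pm\le0$. The restriction is therefore just $\psi>\psi^\star$, and our $\kappa_\star$ is theirs.
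\end{remark}

\section{Related Literature}\label{sec:lit}

\noindent\textbf{Max-margin asymptotics.}
The closest works are \cite{LS} and \cite{MRSY}. The limiting formulas are those of \cite{LS}. From these two papers we keep the function $F_\kappa$, the reduction of a margin to the vanishing of a min-max value, and the plan of reaching the test error by excluding a set of classifiers. Our use of the homogeneity of $F_\kappa$ is a simpler relative of the self-normalization in \cite[Lemma 5.1]{LS}. Salehi, Abbasi and Hassibi \cite{SAH} treat general convex potentials for isotropic features, with limits in probability. Non-asymptotic results for the $\ell_1$ margin in other regimes appear in \cite{CKLG,SDY}.

\medskip\noindent\textbf{Gaussian comparison.}
The comparison theorem is due to Gordon \cite{Gordon}, and its convex form to Thrampoulidis, Oymak and Hassibi \cite{TOH}, following Stojnic \cite{Stojnic13}. Splitting a Gaussian vector into a clipped part and a soft-thresholded part is the classical way to bound Gaussian widths in compressed sensing \cite{Stojnic09,CRPW,ALMT}. Examining Gordon's problem at the vector predicted by the limit is familiar from work on the Lasso \cite{MM,CMW}. What we add is the observation that this splitting, with the parameters of \eqref{eq:system}, replaces the whole finite-sample analysis of \cite{LS}.

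\medskip\noindent\textbf{Existence of solutions.}
Obtaining a solution of such a system from a convex problem in a Hilbert space is an idea of \cite{MRSY}. It was adapted to $\ell_1$ in \cite{LS} and developed further in \cite{CMW,BK,KB}. Our existence argument is a short instance of it.

\section{Proofs of Theorems \ref{thm:margin} and \ref{thm:error}}\label{sec:proof}

Consider any probability space carrying square-integrable variables $(\Lambda,W,G)$ with $1/L\le\Lambda\le L$ and $\E W^2=1$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for its $L^2$ inner product and norm. For $u\in L^2$, set
\[
N(u)=\E|\Lambda^{-1/2}u|,\qquad \Pi u=u-\langle W,u\rangle W,\qquad C(u)=(C_1(u),C_2(u))=\big(\langle W,u\rangle,\|\Pi u\|\big).
\]
Note that $|C(u)|=\|u\|$. We use two such spaces.
\begin{itemize}
\item The space $H=L^2(\cQ)$, with ball $K=\{N\le1\}$.
\item The space $H_n=\R^p$, viewed as $L^2$ of the uniform law on $\{1,\dots,p\}$, with ball $K_n=\{N\le1\}$. Here $\langle u,u'\rangle=u^\top u'/p$, and $(\Lambda,W,G)$ is $(\lambda,\bar w,g)$ for a vector $g$ introduced in Step 2.
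\end{itemize}
``Eventually'' means almost surely for all sufficiently large $n$.

\medskip\noindent\textbf{Step 1: A change of variables.}
Identify $\theta\in\R^p$ with $u=\sqrt p\,\Sigma^{1/2}\theta\in H_n$, and write $M(u)=\min_iy_ix_i^\top\theta$. Since $N(u)=\|\theta\|_1/\sqrt p$,
\[
\sqrt p\,\kappa_{n,\ell_1}=\max_{u\in K_n}M(u).
\]
The label $y_i$ depends on the standard Gaussian vector $\Sigma^{-1/2}x_i$ only through its component along the Euclidean unit vector $w=\bar w/\sqrt p$. The orthogonal component is independent of this component and of $y_i$, and is symmetric. Hence, jointly in $u$,
\begin{equation}\label{eq:law}
(y_ix_i^\top\theta)_{i\le n}\ \overset{d}{=}\ C_1(u)\,v+p^{-1/2}\bZ\,\Pi u ,
\end{equation}
where $v\in\R^n$ has i.i.d.\ entries with density $q_{\rho_n}$, and $\bZ$ is an independent $n\times p$ standard Gaussian matrix. The same computation for a fresh pair gives
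\begin{equation}\label{eq:err}
\Err_n(\theta)=e(\rho_n,C(u)),\qquad e(r,c):=\int\Prob(c_1t+c_2Z<0)\,q_r(t)\,dt .
\end{equation}
By dominated convergence, $e$ is continuous on $\{c_2>0\}$.

\medskip\noindent\textbf{Step 2: Passing to Gordon's problem.}
On a separate probability space, draw $v$ as above, $z\sim\cN(0,I_n)$ and $g\sim\cN(0,I_p)$. Take them independent of each other and \emph{independent across $n$}. Define
\[
\hat F_\kappa(c)=\Big(\frac1n\sum_{i=1}^n(\kappa-c_1v_i-c_2z_i)_+^2\Big)^{1/2},
\qquad
\hat J_\kappa(u)=\sqrt{n/p}\;\hat F_\kappa(C(u))+\langle g,\Pi u\rangle .
\]
We need only the following law of large numbers, proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:lln}
Almost surely:
\begin{enumerate}
\item[(a)] $\sup_{(\kappa,c)\neq0}|\hat F_\kappa(c)-F_\kappa(c)|/(|\kappa|+|c|)\to0$.
\item[(b)] $p^{-1}\sum_j\phi(\lambda_j,\bar w_j,g_j)\to\E\,\phi(\Lambda,W,G)$ for every continuous $\phi$ on $[1/L,L]\times\R^2$ of at most quadratic growth.
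\end{enumerate}
\end{lemma}

We have $\langle g,\Pi u\rangle=\langle g,u\rangle-\langle g,\bar w\rangle C_1(u)$, and $\langle g,\bar w\rangle\to\E[GW]=0$. So for each fixed $\kappa$ there are random $\varepsilon_n\to0$ almost surely such that
\begin{equation}\label{eq:approx}
\big|\hat J_\kappa(u)-\psi^{-1/2}F_\kappa(C(u))-\langle g,u\rangle\big|\le\varepsilon_n\,(1+|C(u)|)\qquad\text{for all }u\in H_n .
\end{equation}

\begin{lemma}[Comparison]\label{lem:transfer}
Let $\kappa>0$, and let $S_n\subset H_n$ be deterministic compact sets.
\begin{enumerate}
\item[(a)] If eventually $\hat J_\kappa>0$ on $S_n$, then eventually $M<\kappa$ on $S_n$.
\item[(b)] If the $S_n$ are convex and eventually $\min_{S_n}\hat J_\kappa\le0$, then eventually $\max_{S_n}M\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S_n\neq\emptyset$. Let $\mathcal B=\{\eta\in\R^n:\eta\ge0,\ \|\eta\|_2\le1\}$ and
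\begin{align*}
\xi_n&=\min_{u\in S_n}\max_{\eta\in\mathcal B}\ \eta^\top\big(\kappa\mathbf 1-C_1(u)v-p^{-1/2}\bZ\Pi u\big),\\
\hat\xi_n&=\min_{u\in S_n}\max_{\eta\in\mathcal B}\ \eta^\top\big(\kappa\mathbf 1-C_1(u)v-C_2(u)z\big)+\sqrt p\,\|\eta\|_2\,\langle g,\Pi u\rangle .
\end{align*}
Both are non-negative. By \eqref{eq:law}, $\Prob(\max_{S_n}M\ge\kappa)=\Prob(\xi_n=0)$. Apply the convex Gaussian min-max theorem conditionally on $v$ (Theorem \ref{thm:cgmt} and the comment after it), and let its level $t$ decrease to $0$. This gives
\begin{equation}\label{eq:compare}
\Prob(\xi_n=0)\le2\,\Prob(\hat\xi_n=0),\qquad\text{and, for convex }S_n,\qquad \Prob(\xi_n>0)\le2\,\Prob(\hat\xi_n>0).
\end{equation}

If $r\in\R^n$ has a positive entry, the maximum of $\eta^\top r$ over unit vectors $\eta\ge0$ is $\|r_+\|_2$. By Lemmas \ref{lem:F}(a) and \ref{lem:lln}(a), eventually $\hat F_\kappa>0$ on all of $\R^2$. Maximizing over the direction and then the length of $\eta$, we get $\hat\xi_n=\sqrt p\,(\min_{S_n}\hat J_\kappa)_+$ eventually.

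In case (a), almost surely only finitely many of the independent events $\{\hat\xi_n=0\}$ occur. By the second Borel--Cantelli lemma their probabilities are summable. Then \eqref{eq:compare} and the first Borel--Cantelli lemma give the claim. Case (b) is the same, with the events $\{\hat\xi_n>0\}$.
\end{proof}

\noindent\textbf{Step 3: The key step, one inequality for the whole ball.}
The next lemma is deterministic. It uses neither Gaussianity nor independence.

\begin{lemma}[Certificate]\label{lem:key}
On any space as above, let $b\in\R$ and $\tau,s>0$, and define $U$ by \eqref{eq:U}. Then for all $u\in L^2$,
\[
\langle G,u\rangle\ \ge\ -s\,N(u)-b\,C_1(u)-\tau\,C(U)\cdot C(u),
\]
with equality at $u=U$.
\end{lemma}

\begin{proof}
Let $r=G+bW+\tau U$. Then $\Lambda^{1/2}r=t-\prox_s(t)$ with $t=\Lambda^{1/2}(G+bW)$. Thus $|r|\le s\Lambda^{-1/2}$ and $rU=-s\Lambda^{-1/2}|U|$ pointwise, so $\langle r,u\rangle\ge-sN(u)$. By Cauchy--Schwarz,
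\[
\langle U,u\rangle=C_1(U)C_1(u)+\langle\Pi U,\Pi u\rangle\le C(U)\cdot C(u).
\]
Both bounds are equalities at $u=U$. Insert them into $\langle G,u\rangle=\langle r,u\rangle-bC_1(u)-\tau\langle U,u\rangle$.
\end{proof}

Suppose that $(c,s)$ solves \eqref{eq:system}. This says that $C(U)=c$ and $N(U)=1$ in $H$. Since $(b,0)+\tau c=a$, the lemma becomes
\begin{equation}\label{eq:cert}
\langle G,u\rangle\ge-s-a\cdot C(u)\quad\text{for all }u\in K,\qquad\text{with equality at }u=U .
\end{equation}

For the rest of this section, let $a,b,\tau,U$ belong to the solution $(c^\star,s^\star)$ at $\kappa_\star>0$. Define $U_n\in H_n$ by \eqref{eq:U} with the same constants:
\[
U_{n,j}=-\tau^{-1}\lambda_j^{-1/2}\prox_{s^\star}\!\big(\lambda_j^{1/2}(g_j+b\bar w_j)\big).
\]
Lemma \ref{lem:lln}(b) gives, almost surely,
\begin{equation}\label{eq:Un}
N(U_n)\to1,\qquad C(U_n)\to c^\star,\qquad \langle g,U_n\rangle\to\langle G,U\rangle=-s^\star-a\cdot c^\star .
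\end{equation}
Lemma \ref{lem:key}, now applied in $H_n$, gives $\langle g,u\rangle\ge-s^\star-a_n\cdot C(u)$ on $K_n$, where $a_n=(b,0)+\tau C(U_n)\to a$. Set
\[
D_\kappa(c)=\psi^{-1/2}F_\kappa(c)-a\cdot c-s^\star .
\]
Combining this bound with \eqref{eq:approx} and \eqref{eq:Un}, we obtain for each fixed $\kappa$, almost surely,
\begin{gather}
\hat J_\kappa\big(U_n/N(U_n)\big)\longrightarrow D_\kappa(c^\star),\label{eq:upper}\\
\hat J_\kappa(u)\ \ge\ D_\kappa(C(u))-o(1)\,(1+|C(u)|)\qquad\text{uniformly over }u\in K_n .\label{eq:lower}
\end{gather}

\noindent\textbf{Step 4: A function of two variables.}
The equation $T(\psi,\kappa_\star)=0$ says that $D_{\kappa_\star}(c^\star)=0$, and the definition of $a$ says that $\nabla D_{\kappa_\star}(c^\star)=0$. By Lemma \ref{lem:F}(c), $D_{\kappa_\star}$ is positive away from $c^\star$.

Fix $\epsilon>0$, and let $d>0$ be the minimum of $D_{\kappa_\star}$ on the circle $|c-c^\star|=\epsilon$. Outside this circle, convexity gives $D_{\kappa_\star}(c)\ge d\,|c-c^\star|/\epsilon$. Hence, for some $\gamma>0$,
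\begin{equation}\label{eq:growth}
D_{\kappa_\star}(c)\ge2\gamma\,(1+|c|)\qquad\text{whenever }|c-c^\star|\ge\epsilon .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:margin}]
Let $0<\kappa<\kappa_\star$. Then $D_\kappa(c^\star)<0$, so \eqref{eq:upper} and Lemma \ref{lem:transfer}(b) with $S_n=K_n$ show that eventually $\sqrt p\,\kappa_{n,\ell_1}\ge\kappa$.

Let $\kappa>\kappa_\star$. Then $D_\kappa>D_{\kappa_\star}\ge0$ everywhere. By continuity and \eqref{eq:growth}, $\inf_cD_\kappa(c)/(1+|c|)>0$. So \eqref{eq:lower} and Lemma \ref{lem:transfer}(a) show that eventually $\sqrt p\,\kappa_{n,\ell_1}<\kappa$. Let $\kappa$ range over the rationals to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Given $\epsilon$ and $\gamma$ as above, choose $\kappa\in(0,\kappa_\star)$ with $\kappa_\star-\kappa\le\gamma\sqrt\psi$. Since $F_\kappa$ is $1$-Lipschitz in $\kappa$, \eqref{eq:growth} gives $D_\kappa(c)\ge\gamma(1+|c|)$ whenever $|c-c^\star|\ge\epsilon$. Apply \eqref{eq:lower} and Lemma \ref{lem:transfer}(a) to
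\[
S_n=\{u\in K_n:\ |C(u)-c^\star|\ge\epsilon\}.
\]
It follows that eventually every $u\in K_n$ with $M(u)\ge\kappa$ has $|C(u)-c^\star|<\epsilon$. Taking $\epsilon=1,\frac12,\frac13,\dots$, we find that almost surely, every sequence $u_n\in K_n$ with $M(u_n)\to\kappa_\star$ has $C(u_n)\to c^\star$.

Apply this to the vectors $u_n$ corresponding to $\sqrt p\,\theta_n/\|\theta_n\|_1$. Since $c_2^\star>0$, \eqref{eq:err} gives $\Err_n(\theta_n)\to e(\rho,c^\star)$, which is the stated limit.

Finally, eventually $\kappa_{n,\ell_1}>0$. Dividing a maximizer in \eqref{eq:objects} by $\kappa_{n,\ell_1}$ then shows that interpolants exist and that $\|\hat\theta_{n,\ell_1}\|_1\le1/\kappa_{n,\ell_1}$. So each of them has normalized margin $\sqrt p\,\kappa_{n,\ell_1}$, which tends to $\kappa_\star$.
\end{proof}

\section{Discussion}\label{sec:disc}

The system \eqref{eq:system} has a direct reading in this proof. It says that the soft-thresholded variable $U$ is feasible and that its certificate is tangent to $\psi^{-1/2}F_\kappa$ at $C(U)$. The equation $T=0$ then picks the margin at which the certificate is tight.

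We have not revisited the other results of \cite{LS}, on iteration counts, other norms, spiked models and random features. Two directions seem natural: (a) convergence rates, under a quantitative form of Assumption \ref{a2}, and (b) general covariance matrices, where the proximal map in \eqref{eq:U} no longer acts coordinatewise.

\appendix
\section{Remaining Proofs}

\subsection{The Convex Gaussian Min-Max Theorem}

\begin{theorem}[{\cite{Gordon}; \cite[Theorem 3]{TOH}}]\label{thm:cgmt}
Let $\Omega_1\subset\R^p$ and $\Omega_2\subset\R^n$ be compact, and let $\Psi$ be continuous on $\Omega_1\times\Omega_2$. Let $\bZ\in\R^{n\times p}$, $z\in\R^n$ and $g\in\R^p$ have independent standard normal entries. Set
\[
\xi=\min_{x\in\Omega_1}\max_{\eta\in\Omega_2}\ \Psi(x,\eta)-\eta^\top\bZ x,
\qquad
\hat\xi=\min_{x\in\Omega_1}\max_{\eta\in\Omega_2}\ \Psi(x,\eta)-\|x\|_2\,\eta^\top z+\|\eta\|_2\,g^\top x .
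\]
Then $\Prob(\xi<t)\le2\,\Prob(\hat\xi\le t)$ for all $t\in\R$. If both sets are convex and $\Psi$ is convex-concave, then also $\Prob(\xi>t)\le2\,\Prob(\hat\xi\ge t)$.
\end{theorem}

In Lemma \ref{lem:transfer} we take $x=p^{-1/2}\Pi u$, but there $\Psi=\eta^\top(\kappa\mathbf 1-C_1(u)v)$ is not a function of $(x,\eta)$. To apply the theorem literally, take $x=p^{-1/2}(\Pi+\sigma ww^\top)u$ with $\sigma>0$, so that $C_1(u)=w^\top x/\sigma$. As $\sigma\to0$, both objectives converge uniformly on $S_n\times\mathcal B$. Both inequalities then pass to the limit by Fatou's lemma.

\subsection{Supporting Lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Convexity, homogeneity and the Lipschitz bound are immediate for the $L^2$ norm of the positive part of a linear function.

(a) The pair $(V,Z)$ has positive density near the origin. Hence $\Prob(R_c>0)>0$ whenever $\kappa\ge0$ and $(\kappa,c)\ne0$. This gives strict monotonicity in $\kappa$ and positivity of $F_\kappa(c)$. Compactness and homogeneity give $\delta$.

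(b) Differentiating $F_\kappa^2$ under the expectation gives $\nabla F_\kappa(c)=-\E[(V,Z)(R_c)_+]/F_\kappa(c)$. Gaussian integration by parts gives $\E[Z(R_c)_+]=-c_2\Prob(R_c>0)$.

(c) By the gradient formula and Cauchy--Schwarz,
\[
F_\kappa(c)+\nabla F_\kappa(c)\cdot(c'-c)=\frac{\E[R_{c'}(R_c)_+]}{F_\kappa(c)}\le\frac{\E[(R_{c'})_+(R_c)_+]}{F_\kappa(c)}\le F_\kappa(c').
\]
Equality forces $(R_{c'})_+=t\,(R_c)_+$ almost surely for some constant $t$. Near $(V,Z)=0$ both $R_c$ and $R_{c'}$ are positive affine functions, with value $\kappa$ at the origin. So $t=1$ and $c'=c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Consider an average of $n$ (or $p$) independent variables with uniformly bounded fourth moments. By Markov's inequality, it deviates from its mean by a fixed amount with probability $O(n^{-2})$. So the deviation tends to $0$ almost surely.

(a) Apply this to $(\kappa-c_1v_i-c_2z_i)_+^2$ for rational $(\kappa,c)$. The means tend to $F_\kappa(c)^2$, because $q_{\rho_n}\to q_\rho$ pointwise and $q_{\rho_n}\le2\varphi$. Finite convex functions on $\R^3$ that converge on a dense set converge uniformly on compact sets \cite[Theorem 10.8]{Rockafellar}. Uniform convergence on $\{|\kappa|+|c|=1\}$ and homogeneity give the claim.

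(b) Apply it to $g_j^2$, and to $\phi(\lambda_j,\bar w_j,g_j)$ for $\phi$ in a countable convergence-determining family of bounded continuous functions. With Assumption \ref{a2}, this shows that almost surely the empirical law of $(\lambda_j,\bar w_j,g_j)$ converges weakly to $\cQ$, and its second moment converges too. That is equivalent to (b) \cite[Definition 6.8]{Villani}.
\end{proof}

\subsection{Existence and Uniqueness}\label{app:system}

\begin{proof}[Proof of Proposition \ref{prop:system}]
We work in $H$. For $\kappa\ge0$, let
\[
J_\kappa(u)=\psi^{-1/2}F_\kappa(C(u))+\langle G,u\rangle,\qquad m(\kappa)=\inf_{u\in K}J_\kappa(u).
\]
The function $J_\kappa$ is continuous. It is convex because $F_\kappa$ is convex and, by Lemma \ref{lem:F}(b), non-decreasing in $c_2\ge0$.

\medskip\noindent\textbf{The value $m$.}
Choose $B$ with $\|G\mathbf 1_{|G|>B}\|\le\delta/(2\sqrt\psi)$. On $K$ we have $\E|u|\le\sqrt L$, so splitting $G$ at level $B$ and using Lemma \ref{lem:F}(a) gives
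\[
J_\kappa(u)\ge\delta\psi^{-1/2}\big(\kappa+\|u\|/2\big)-B\sqrt L .
\]
Thus $J_\kappa$ is coercive on the closed convex set $K$, and attains its minimum there. It follows that $m$ is Lipschitz, strictly increasing, and tends to $\infty$.

Let $t_0$ attain the minimum defining $\psi^\star$, and put $u_0=t_0W-G$. Then $C(u_0)=(t_0,1)$ and
\[
J_0(u_0)=\sqrt{\psi^\star/\psi}-1<0 .
\]
By homogeneity $m(0)<0$, so $m$ has exactly one zero, which is positive. Also $J_\kappa(tu_0)\le\psi^{-1/2}\kappa+tJ_0(u_0)$ for $t>0$, so $J_\kappa$ is unbounded below on $H$.

\medskip\noindent\textbf{Uniqueness, and $T=m$.}
Let $(c,s)$ be a solution at $\kappa\ge0$, with value $T$ as in \eqref{eq:T}. By \eqref{eq:cert} and convexity, every $u\in K$ satisfies
\[
J_\kappa(u)\ \ge\ T+\psi^{-1/2}\big[F_\kappa(C(u))-F_\kappa(c)-\nabla F_\kappa(c)\cdot(C(u)-c)\big]\ \ge\ T=J_\kappa(U).
\]
So $T=m(\kappa)$. If $\kappa>0$, Lemma \ref{lem:F}(c) shows that every minimizer $u$ has $C(u)=c$. This determines $c$, and then $T=m(\kappa)$ determines $s$.

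\medskip\noindent\textbf{Existence.}
Let $\kappa>0$, let $u_*$ minimize $J_\kappa$ on $K$, and put $c=C(u_*)$. Since $N(0)<1$, the Lagrange multiplier theorem for convex problems \cite[Section 8.3]{Luenberger} applies. It gives $s\ge0$ such that $u_*$ minimizes $J_\kappa+sN$ on $H$ and $s(N(u_*)-1)=0$. As $J_\kappa$ is unbounded below, $s>0$, and hence $N(u_*)=1$. Set
\[
a=\psi^{-1/2}\nabla F_\kappa(c),\qquad \tau=\psi^{-1/2}\,\Prob(R_c>0)/F_\kappa(c)>0,\qquad b=a_1-\tau c_1 .
\]
Lemma \ref{lem:F}(b) gives $a_2=\tau c_2$. So $J_\kappa$ is differentiable at $u_*$, with
\[
\nabla J_\kappa(u_*)=G+a_1W+\tau\,\Pi u_*=G+bW+\tau u_* .
\]
For $c_2>0$ this is the chain rule. For $c_2=0$ it holds because $a_2=0$ and $C_2$ is Lipschitz.

Since $N$ is convex, $u_*$ also minimizes $\langle\nabla J_\kappa(u_*),u\rangle+sN(u)$, and it still does after we add $\frac\tau2\|u-u_*\|^2$. Up to a constant, the resulting function is
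\[
\E\Big[\tfrac\tau2u^2+(G+bW)\,u+s\Lambda^{-1/2}|u|\Big].
\]
Its integrand has the unique pointwise minimizer $U$ of \eqref{eq:U}, so $u_*=U$. Given $(\Lambda,W)$, the variable $U$ is a non-constant function of $G$. It is therefore not a multiple of $W$, and $c_2>0$. Hence $\tau=a_2/c_2$ as in Definition \ref{def:system}, and the identities $C(U)=c$ and $N(U)=1$ are the system \eqref{eq:system}.

The assertions about $T$ now follow from $T=m$.
\end{proof}

\end{document}
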